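\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\spinor}{\mathbb S}
\newcommand{\blX}{\widetilde X}
\newcommand{\arw}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
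\newcommand{\Spin}{\operatorname{Spin}}

\title{A short proof of derived equivalence for the simple flop of type $D_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rampazzo and Xie that the two sides of a simple flop of type $D_5$ are derived equivalent. We compare both sides with one subcategory of the derived category of the exceptional divisor, generated by twists of $\Oc$, $\Uc_4^\vee$ and $\Sym^2\Uc_4^\vee$, where $\Uc_4$ is the tautological bundle of $OG(4,10)$. This takes a single Borel--Weil--Bott computation, which is written out in full. The argument works directly over a base, and it also gives the derived equivalence of the associated Calabi--Yau fivefolds and Calabi--Yau fibrations.
\end{abstract}

\maketitle

\section{Introduction}

A smooth blowup enlarges the derived category by a piece which is described by the exceptional divisor \cite{Orl93}. When one variety is a blowup in two ways, it is therefore natural to compare the two derived categories by mutating one such piece into the other. The pieces are large, however, and the comparison soon becomes laborious. In this paper we show that for the flop of type $D_5$ most of this work can be avoided.

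\subsection*{Simple flops and the DK conjecture}
The motivation for the problem is the following.

\begin{conjecture}[DK conjecture \cite{BO02,Kaw02}]
Smooth projective varieties which are K-equivalent have equivalent derived categories.
\end{conjecture}

The first cases to test are the \emph{simple} K-equivalences, those resolved by one smooth blowup on each side. Their exceptional divisors are families of \emph{roofs}, which are Fano varieties with two projective bundle structures \cite{Kan22}. The roof of type $D_5$ is the orthogonal Grassmannian $OG(4,10)$, with its projections to the two spinor tenfolds. We consider flops whose exceptional divisor $E$ is the $OG(4,10)$-bundle associated to a principal $\Spin(10)$-bundle on a smooth projective variety $B$ (Definition \ref{def:flop}). Our purpose is to give a new proof of the main theorem of \cite{RX24}.

\begin{theorem}[Rampazzo--Xie]\label{thm:flops}
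Let $\mu:X_+\dashrightarrow X_-$ be a simple flop of type $D_5$ over $B$. Then $D^b(X_+)\simeq D^b(X_-)$.
\end{theorem}

The varieties $X_\pm$ need not be projective, and nothing is assumed about the neighborhoods of the flopping loci.

\subsection*{Calabi--Yau pairs}
A general hyperplane section of $OG(4,10)$ determines a Calabi--Yau fivefold in each spinor tenfold. These fivefolds are limits of the double spinor varieties of \cite{Man17}, and the same construction on $E$ gives pairs of Calabi--Yau fibrations over $B$. Call $p_\pm:E\to S_\pm$ the two projective bundle structures.

\begin{theorem}\label{thm:pairs}
Let $\Lc$ be a line bundle on $E$ which restricts to $\Oc(1,1)$ on the fibers over $B$. Let $s$ be a section of $\Lc$ such that the zero schemes $Y_\pm\subset S_\pm$ of $p_{\pm*}s$ have codimension five. Then $D^b(Y_+)\simeq D^b(Y_-)$.
\end{theorem}

This contains both derived equivalences of \cite[Theorem 1.2]{RX24}. That theorem also states that the general pair of fivefolds is not birational. This is a separate question, which we do not revisit.

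\subsection*{The method and earlier work}
The proof in \cite{RX24} rearranges $64$ exceptional objects on the common blowup in thirteen steps. It relies on the fullness of the Kuznetsov--Polishchuk collection \cite{MR23}, on an auxiliary extension of the affine tangent bundle, and on a long list of vanishings. A further argument is then needed over a base. Rampazzo and Zhang \cite{RZ26} extend the result to \'etale locally trivial families without a spin structure, which we do not consider; in type $D_5$ they follow the same mutations. Tilting bundles give other proofs for local models of simple flops of smaller dimension \cite{Seg16,Har25,DHKR25}, but we know of no other proof in type $D_5$.

We work in $D^b(E)$. Every subcategory $\Ac\subset D^b(E)$ defines a category $\Wc(\Ac)$, made of the objects on the common blowup whose restriction to $E$ lies in $\Ac$. For $\Ac_\pm=p_\pm^*D^b(S_\pm)$ this is $D^b(X_\pm)$. Up to equivalence, $\Wc(\Ac)$ does not change under a simple operation on $\Ac$, which we call a rotation. Three rotations take $\Ac_+$ to a category whose definition is symmetric in the two sides, up to a twist and a change of index, and the theorem follows. The first two rotations need no computation. The third is never written down: its existence follows formally from two inclusions of subcategories (Lemma \ref{lem:criterion}). Thus no mutation of an object is ever computed.

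Several ingredients come from earlier work. The categories $\Wc(\Ac)$ were introduced by Kuznetsov to construct categorical resolutions \cite{Kuz08b}. A rotation is the analogue of the passage between two threads of a helix, as in \cite{BrS10}. The proof of Lemma \ref{lem:window} adapts the comparison of neighboring GIT windows by Halpern-Leistner and Shipman \cite{HLS16}. The link between $\Sym^2\Uc_+^\vee$ and $\Uc_+^\vee(-2,0)$ in Lemma \ref{lem:relations} is used in \cite{MR23,RX24}. Finally, our category $\Cc_0$ was obtained by symmetrizing the block $\Cc$ in Step 3 of the proof in \cite{RX24}, and it contains seven of the eight generators of that block.

\section{The flop of type \texorpdfstring{$D_5$}{D5}}\label{sec:flop}

We work over $\mathbb C$. Functors are derived, and subcategories are strictly full and triangulated.

\subsection{The roof and its tautological bundles}
Let $V$ be a ten-dimensional vector space with a nondegenerate quadratic form, and let $G=\Spin(V)$. The isotropic $5$-spaces in $V$ form two families $\spinor_+$ and $\spinor_-$, and every isotropic $4$-space lies in exactly one member of each. This defines two $\mathbb P^4$-bundles $p_\pm:OG(4,V)\to\spinor_\pm$. Set $\Oc(a,b)=p_+^*\Oc(a)\otimes p_-^*\Oc(b)$. Call $\Uc_4\subset\Uc_\pm$ the tautological bundles of ranks four and five on $OG(4,V)$.

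Since $\det\Uc_+=\Oc(-2,0)$ and $\det\Uc_4=\Oc(-1,-1)$, there are $G$-equivariant exact sequences
\begin{gather}
0\arw\Oc(1,-1)\arw\Uc_+^\vee\arw\Uc_4^\vee\arw0,\label{eq:euler}\\
0\arw\Uc_+^\vee(1,-1)\arw\Sym^2\Uc_+^\vee\arw\Sym^2\Uc_4^\vee\arw0,\label{eq:sym}\\
0\arw\wedge^2\Uc_+\arw\wedge^2V\otimes\Oc\arw V\otimes\Uc_+^\vee\arw\Sym^2\Uc_+^\vee\arw0.\label{eq:koszul}
\end{gather}
The second is the symmetric square of the first, and the third is the exterior square of $0\to\Uc_+\to V\otimes\Oc\to\Uc_+^\vee\to0$.

Consider also the half-spin representation $\Delta=H^0(\spinor_+,\Oc(1))$. Under a Levi factor of the stabilizer of $U\in\spinor_+$ it decomposes as $\wedge^{\mathrm{even}}U\otimes(\det U)^{-1/2}$, and the nilradical $\wedge^2U$ acts by wedge product (cf.\ \cite[Section 6]{Kuz08a}). Hence $\Delta\otimes\Oc(-1,0)$ has an equivariant filtration with the three factors
\begin{equation}\label{eq:spin}
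\Oc,\qquad \wedge^2\Uc_+,\qquad \wedge^4\Uc_+\simeq\Uc_+^\vee(-2,0).
\end{equation}

\subsection{The flop over a base}
Fix a principal $G$-bundle $\Pc$ on a smooth projective variety $B$, possibly a point. Put $E=\Pc\times^GOG(4,V)$ and $S_\pm=\Pc\times^G\spinor_\pm$, with projections $p_\pm:E\to S_\pm$ and $f:E\to B$. An equivariant bundle on $OG(4,V)$ induces a bundle on $E$, which we denote by the same symbol. The sequences and the filtration above then hold on $E$, where $V$ and $\Delta$ become pullbacks of vector bundles on $B$.

\begin{definition}\label{def:flop}
A \emph{simple flop of type $D_5$ over $B$} is a birational map $\mu$ of smooth varieties which fits in a commutative diagram
\[
\begin{tikzcd}
S_+\ar[d,hook] & E\ar[l,"p_+"']\ar[r,"p_-"]\ar[d,hook,"j"] & S_-\ar[d,hook]\\
X_+\ar[rr,dashed,bend right=25,"\mu"'] & \blX\ar[l,"\pi_+"']\ar[r,"\pi_-"] & X_-
\end{tikzcd}
\]
where $\pi_\pm$ is the blowup of $X_\pm$ along $S_\pm$, with exceptional divisor $E$.
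\end{definition}

From now on, $\Lc$ is a line bundle on $E$ which restricts to $\Oc(1,1)$ on the fibers of $f$. Equivalently, it differs from $\Oc(1,1)$ by a pullback from $B$. For a flop we take $\Lc=\Oc_{\blX}(-E)|_E$, which qualifies because it has degree one on the lines in the fibers of both $p_+$ and $p_-$. We write
\[
\tau=-\otimes\Lc,\qquad \Ac_\pm=p_\pm^*D^b(S_\pm).
\]

The symbol $\langle\cdots\rangle$ denotes the subcategory generated by its entries, and by itself does not imply semiorthogonality. When a vector bundle $F$ on $E$ is listed as a generator, it stands for $F\otimes f^*D^b(B)$. A subcategory generated by vector bundles is thus \emph{$B$-linear}, i.e.\ stable under tensor product with $f^*D^b(B)$, and its image under $\tau$ is its twist by $\Oc(1,1)$.

A pair $(\Rc,\Qc)$ is semiorthogonal if $\Hom(\Qc,\Rc)=0$. In that case every $F\in\langle\Rc,\Qc\rangle$ fits in a functorial triangle $Q\to F\to R$ with $Q\in\Qc$ and $R\in\Rc$. In particular,
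\begin{equation}\label{eq:cancel}
F\in\langle\Rc,\Qc\rangle\ \text{ and }\ \Hom(F,\Rc)=0\quad\Longrightarrow\quad F\in\Qc.
\end{equation}

We will use three known semiorthogonal decompositions. The first two are Orlov's formulas for projective bundles and blowups \cite{Orl93}, which do not require projectivity \cite[Section 6]{BeS20}. The functors $p_\pm^*$ and $\pi_\pm^*$ are fully faithful, and
\begin{align}
D^b(E)&=\langle\Ac_\pm,\tau\Ac_\pm,\dots,\tau^4\Ac_\pm\rangle,\label{eq:proj}\\
D^b(\blX)&=\langle j_*\tau^{-4}\Ac_\pm,\dots,j_*\tau^{-1}\Ac_\pm,\pi_\pm^*D^b(X_\pm)\rangle.\label{eq:blowup}
\end{align}
Next, eight consecutive twists of the pair $(\Oc,\Uc_+^\vee)$ form a full exceptional collection on $\spinor_+$ \cite[Section 6.2]{Kuz06}. By \cite[Theorem 3.1]{Sam07}, vector bundles which form a full exceptional collection on every fiber of $S_+\to B$ give a semiorthogonal decomposition of $D^b(S_+)$ into copies of $D^b(B)$. So there is a semiorthogonal decomposition
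\begin{equation}\label{eq:kuz}
\Ac_+=\langle\Kc(-2,0),\Kc(-1,0),\dots,\Kc(5,0)\rangle,\qquad\text{where }\ \Kc=\langle\Oc,\Uc_+^\vee\rangle.
\end{equation}

\subsection{Computations on the roof}
The two lemmas of this subsection are all that we need to compute about bundles on $E$. The first one trades $\Uc_+$ for $\Uc_4$.

\begin{lemma}\label{lem:relations}
Let $\Dc\subset D^b(E)$ be a $B$-linear subcategory, and let $a,b\in\mathbb Z$.
\begin{enumerate}
\item Suppose that $\Dc$ contains $\Oc(a+1,b-1)$. Then it contains $\Uc_4^\vee(a,b)$ if and only if it contains $\Uc_+^\vee(a,b)$.
\item Suppose that $\Dc$ contains $\Oc(a-1,b)$ and $\Kc(a,b)$. If it contains two of the bundles
\[
\Sym^2\Uc_4^\vee(a,b),\qquad\Uc_+^\vee(a+1,b-1),\qquad\Uc_+^\vee(a-2,b),
\]
then it contains the third.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $a=b=0$. Part (1) follows from \eqref{eq:euler}. In part (2), the sequence \eqref{eq:koszul} and the filtration \eqref{eq:spin} give
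\[
\Sym^2\Uc_+^\vee\in\Dc\iff\wedge^2\Uc_+\in\Dc\iff\Uc_+^\vee(-2,0)\in\Dc,
\]
and we conclude by \eqref{eq:sym}.
\end{proof}

\begin{definition}\label{def:C}
For $h\in\mathbb Z$, let $\Cc_h\subset D^b(E)$ be generated by the following bundles, where $a+b=h$:
\[
\begin{array}{ll}
\Oc(a,b)&\text{for }-2\le a-b\le5,\\[2pt]
\Uc_4^\vee(a,b)\ \text{ and }\ \Sym^2\Uc_4^\vee(a,b)\quad&\text{for }0\le a-b\le3.
\end{array}
\]
Set $\Bc_h=\langle\Cc_h,\Cc_{h+1}\rangle$. Note that $\tau\Cc_h=\Cc_{h+2}$.
\end{definition}

\begin{lemma}\label{lem:bott}
If $1\le h-h'\le5$, then $\Hom(\Cc_h,\Cc_{h'})=0$.
\end{lemma}

\begin{proof}
Take generators $F=\Sym^k\Uc_4^\vee(a,b)$ of $\Cc_h$ and $F'=\Sym^l\Uc_4^\vee(a',b')$ of $\Cc_{h'}$, with $0\le k,l\le2$. By the projection formula and base change, it is enough to show that $F^\vee\otimes F'$ is acyclic on $OG(4,V)$. Put $x=a-a'$ and $y=b-b'$. By Pieri's rule, $F^\vee\otimes F'$ is a direct sum of twisted Schur powers
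\[
\Sigma^{(n,0,0,-m)}\Uc_4^\vee\otimes\Oc(-x,-y),\qquad 0\le m\le k,\quad0\le n\le l.
\]
For each summand, Definition \ref{def:C} gives
\begin{equation}\label{eq:bounds}
1\le x+y\le5,\qquad
|x-y|\le\begin{cases}7&\text{always},\\5&\text{if $m>0$ or $n>0$},\\3&\text{if $m>0$ and $n>0$}.\end{cases}
\end{equation}

In the standard coordinates for $D_5$, the bundles $\Sigma^{(n,0,0,-m)}\Uc_4^\vee$, $\Oc(1,0)$ and $\Oc(0,1)$ have highest weights $(n,0,0,-m,0)$, $\frac12(1,1,1,1,1)$ and $\frac12(1,1,1,1,-1)$, and $\rho=(4,3,2,1,0)$. So the highest weight $\lambda$ of our summand satisfies
\[
\lambda+\rho=\Big(4+n-t,\ 3-t,\ 2-t,\ 1-m-t,\ \frac{y-x}2\Big),\qquad t=\frac{x+y}2.
\]
By the Borel--Weil--Bott theorem, the summand is acyclic if two of these coordinates have the same absolute value. With $N=\{4+n,\,3,\,2,\,1-m\}$, this condition reads:
\[
x\in N,\quad\text{or}\quad y\in N,\quad\text{or}\quad x+y\text{ is a sum of two distinct elements of }N.
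\]
Both this condition and \eqref{eq:bounds} are symmetric in $x$ and $y$. We may therefore assume $x\le y$, so that $y\ge1$. The condition holds if $y\in\{2,3\}$ or if $x+y=5=2+3$. Two cases remain.

\emph{Case $y=1$.} Here $x\in\{0,1\}$. If $m=0$, then $y\in N$. If $m=1$, then $0\in N$, and either $x=0$ or $x+y=0+2$. If $m=2$, then $-1\in N$, and $x+y$ is $-1+2$ or $-1+3$.

\emph{Case $y\ge4$ and $x+y\le4$.} The condition holds if $n=0$ and $y=4$. It also holds if $m=0$ and $x+y\in\{3,4\}=\{1+2,1+3\}$. Since $y-x\ge4$, at least one of $m,n$ is zero by \eqref{eq:bounds}. If $y-x\le5$, then $(x,y)$ is $(0,4)$ or $(-1,4)$, and either of $m=0$, $n=0$ is enough. If $y-x\in\{6,7\}$, then $m=n=0$, and $(x,y)$ is one of $(-2,4)$, $(-3,4)$, $(-1,5)$, $(-2,5)$. Each of these has $y=4$ or $x+y\in\{3,4\}$.
\end{proof}

\subsection{Rotations}
The results of this subsection are formal.

\begin{definition}
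Let $\Ac$ and $\Ac'$ be subcategories of $D^b(E)$. We call $\Ac'$ a \emph{rotation} of $\Ac$ if there is a semiorthogonal triple of the form $(\Rc,\Qc,\tau\Rc)$ such that
\[
\Ac=\langle\Rc,\Qc\rangle,\qquad\Ac'=\langle\Qc,\tau\Rc\rangle.
\]
We denote by $\sim$ the equivalence relation generated by rotations. We say that $\Ac$ is \emph{$n$-Lefschetz} if the sequence $(\Ac,\tau\Ac,\dots,\tau^{n-1}\Ac)$ is semiorthogonal.
\end{definition}

The relation $\sim$ is preserved by twisting with any line bundle. If $\Ac$ is $n$-Lefschetz with $n\ge2$, then every semiorthogonal decomposition $\Ac=\langle\Rc,\Qc\rangle$ defines a rotation, and this rotation is $(n-1)$-Lefschetz. To see this, delete the first and last terms of the semiorthogonal sequence $(\Rc,\Qc,\dots,\tau^{n-1}\Rc,\tau^{n-1}\Qc)$. The choice $\Qc=0$ shows that $\Ac\sim\tau\Ac$.

Given a flop as in Definition \ref{def:flop} and a subcategory $\Ac\subset D^b(E)$, define
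\[
\Wc(\Ac)=\{F\in D^b(\blX):j^*F\in\Ac\}.
\]

\begin{lemma}\label{lem:window}
If $\Ac\sim\Ac'$, then $\Wc(\Ac)\simeq\Wc(\Ac')$.
\end{lemma}

\begin{proof}
We use two standard properties of the divisor $E$, whose conormal bundle is $\Lc$. For $R\in D^b(E)$ and $F\in D^b(\blX)$, adjunction and Grothendieck duality give
\begin{equation}\label{eq:adj}
\Hom(F,j_*R)=\Hom(j^*F,R),\qquad\Hom(j_*R,F)=\Hom(\tau R[1],j^*F).
\end{equation}
Moreover, the counit of the first adjunction fits in a triangle \cite[Corollary 11.4]{Huy06}
\begin{equation}\label{eq:counit}
\tau R[1]\arw j^*j_*R\arw R.
\end{equation}

It is enough to treat one rotation, given by a triple $(\Rc,\Qc,\tau\Rc)$. Let $\Vc=\Wc(\langle\Rc,\Qc,\tau\Rc\rangle)$. By \eqref{eq:counit}, the functor $j_*$ maps $\Rc$ to $\Vc$. It is fully faithful on $\Rc$, because $\Hom(\tau\Rc,\Rc)=0$ implies $\Hom(j^*j_*R,R')=\Hom(R,R')$ for $R,R'\in\Rc$.

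For $F\in\Vc$, call $\alpha(F)\in\Rc$ and $\tau\beta(F)\in\tau\Rc$ the first and the last component of $j^*F$. By \eqref{eq:adj}, for $R\in\Rc$ we have natural isomorphisms
\[
\Hom(F,j_*R)=\Hom(\alpha(F),R),\qquad\Hom(j_*R,F)=\Hom(R[1],\beta(F)).
\]
Hence $j_*\Rc$ is admissible in $\Vc$. Its left orthogonal is $\ker\alpha=\Wc(\Ac')$ and its right orthogonal is $\ker\beta=\Wc(\Ac)$. Both are therefore equivalent to the Verdier quotient $\Vc/j_*\Rc$.
\end{proof}

The next lemma lets us recognize a rotation without knowing generators for $\Rc$ and $\Qc$.

\begin{lemma}\label{lem:criterion}
Let $\Ac$ and $\Ac'$ be $3$-Lefschetz subcategories such that
\[
\Ac\subset\langle\tau^{-1}\Ac',\Ac'\rangle,\qquad\Ac'\subset\langle\Ac,\tau\Ac\rangle.
\]
Then $\Ac'$ is a rotation of $\Ac$.
\end{lemma}

\begin{proof}
Put $\Rc=\Ac\cap\tau^{-1}\Ac'$ and $\Qc=\Ac\cap\Ac'$. The triple $(\Rc,\Qc,\tau\Rc)$ is semiorthogonal, since $\Hom(\Ac',\tau^{-1}\Ac')=0$ and $\Hom(\tau\Ac,\Ac)=0$.

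By the first inclusion, every $A\in\Ac$ fits in a triangle $Q\to A\to R$ with $Q\in\Ac'$ and $R\in\tau^{-1}\Ac'$. By the second inclusion, $R$ lies in $\langle\tau^{-1}\Ac,\Ac\rangle$, and the triangle shows that $Q$ does too. But $Q$ also lies in $\langle\Ac,\tau\Ac\rangle$, so $\Hom(Q,\tau^{-1}\Ac)=0$. By \eqref{eq:cancel} we get $Q\in\Ac$, and then $R\in\Ac$. This proves $\Ac=\langle\Rc,\Qc\rangle$.

The pair $(\Ac',\tau\Ac)$ satisfies the same hypotheses as $(\Ac,\Ac')$. So the same argument gives $\Ac'=\langle\Ac'\cap\Ac,\ \Ac'\cap\tau\Ac\rangle=\langle\Qc,\tau\Rc\rangle$.
\end{proof}

\subsection{Comparison of the two sides}

\begin{proposition}\label{prop:main}
One has $\Ac_+\sim\Ac_-$.
\end{proposition}

\begin{proof}
We show that $\Ac_+\sim\Bc_0$, and then conclude by symmetry.

\medskip\noindent\textbf{Step 1: two rotations.}
By \eqref{eq:proj}, the category $\Ac_+$ is $5$-Lefschetz, so $\Ac_+\sim\tau^{-1}\Ac_+$. By \eqref{eq:kuz} we have $\tau^{-1}\Ac_+=\langle\Kc(-3,-1),\dots,\Kc(4,-1)\rangle$. Rotating the first four terms gives the $4$-Lefschetz category
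\[
\Ac_1=\langle\Kc(1,-1),\dots,\Kc(4,-1),\ \Kc(-2,0),\dots,\Kc(1,0)\rangle.
\]
Now let
\[
\Rc=\langle\Oc(-2,0),\Oc(-1,0)\rangle\subset\Ac_1.
\]
This subcategory is admissible in $D^b(E)$, being generated by two semiorthogonal admissible copies of $D^b(B)$. Hence $\Ac_1=\langle\Rc,\Qc\rangle$ with $\Qc=\Ac_1\cap{}^\perp\Rc$. Rotating again gives the $3$-Lefschetz category
\[
\Ac_2=\langle\Qc,\tau\Rc\rangle\sim\Ac_+.
\]

\medskip\noindent\textbf{Step 2: $\Bc_0\subset\langle\tau^{-1}\Ac_1,\Ac_1,\tau\Rc\rangle$.}
The category $\Bc_0$ is generated by the line bundles
\[
\Oc(-1,1),\ \Oc(0,1),\ \Oc,\ \Oc(1,0),\ \Oc(1,-1),\ \Oc(2,-1),\ \Oc(2,-2),\ \Oc(3,-2),
\]
together with $\Uc_4^\vee(a,b)$ and $\Sym^2\Uc_4^\vee(a,b)$ for
\begin{equation}\label{eq:four}
(a,b)\in\{(0,0),\ (1,0),\ (1,-1),\ (2,-1)\}.
\end{equation}
The first two line bundles generate $\tau\Rc$. The category $\langle\tau^{-1}\Ac_1,\Ac_1\rangle$ contains
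\[
\Kc(a,0)\ \ (-2\le a\le1),\qquad\Kc(a,-1)\ \ (-3\le a\le4),\qquad\Kc(a,-2)\ \ (0\le a\le3),
\]
and hence the other six line bundles. For each $(a,b)$ in \eqref{eq:four}, this list includes $\Kc(a-2,b)$, $\Kc(a-1,b)$, $\Kc(a,b)$ and $\Kc(a+1,b-1)$. So Lemma \ref{lem:relations} provides the remaining generators.

\medskip\noindent\textbf{Step 3: $\Ac_1\subset\langle\Rc,\Bc_0,\tau\Bc_0\rangle$.}
The right hand side is $\Dc=\langle\Rc,\Cc_0,\Cc_1,\Cc_2,\Cc_3\rangle$. It contains the line bundles
\[
\Oc(a,0)\ \ (-2\le a\le3),\qquad\Oc(a,-1)\ \ (1\le a\le4),\qquad\Oc(2,-2),\ \Oc(3,-2).
\]
It also contains $\Uc_4^\vee(a,b)$ and $\Sym^2\Uc_4^\vee(a,b)$ for
\[
(a,b)\in\{(0,0),\ (1,0),\ (2,0),\ (3,0),\ (1,-1),\ (2,-1)\}.
\]
By Lemma \ref{lem:relations}(1), it contains $\Uc_+^\vee(a,b)$ for these six pairs. Now apply Lemma \ref{lem:relations}(2). At $(0,0)$ and $(1,0)$ it shows that $\Uc_+^\vee(-2,0)$ and $\Uc_+^\vee(-1,0)$ are in $\Dc$. At $(2,0)$ and $(3,0)$ it shows that $\Uc_+^\vee(3,-1)$ and $\Uc_+^\vee(4,-1)$ are in $\Dc$. We have now found all the generators of $\Ac_1$.

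\medskip\noindent\textbf{Step 4: the third rotation.}
By Lemma \ref{lem:bott}, the category $\Bc_0$ is $3$-Lefschetz. Since $\tau\Rc\subset\Bc_0$, it follows that
\begin{equation}\label{eq:orth}
\Hom(\Bc_0,\tau^{-1}\Rc)=0,\qquad\Hom(\langle\Bc_0,\tau\Bc_0\rangle,\Rc)=0.
\end{equation}
The right hand side of Step 2 has the semiorthogonal decomposition
\[
\langle\tau^{-1}\Rc,\tau^{-1}\Qc,\Rc,\Qc,\tau\Rc\rangle=\langle\tau^{-1}\Rc,\tau^{-1}\Ac_2,\Ac_2\rangle.
\]
So \eqref{eq:cancel} and the first vanishing in \eqref{eq:orth} give $\Bc_0\subset\langle\tau^{-1}\Ac_2,\Ac_2\rangle$.

By the second vanishing, we can apply \eqref{eq:cancel} to the pair $(\Rc,\langle\Bc_0,\tau\Bc_0\rangle)$. As $\Hom(\Qc,\Rc)=0$, Step 3 gives $\Qc\subset\langle\Bc_0,\tau\Bc_0\rangle$. Together with $\tau\Rc\subset\Bc_0$, this shows $\Ac_2\subset\langle\Bc_0,\tau\Bc_0\rangle$.

By Lemma \ref{lem:criterion}, the category $\Ac_2$ is a rotation of $\Bc_0$. Hence $\Ac_+\sim\Bc_0$.

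\medskip\noindent\textbf{Step 5: symmetry.}
The labelling of the two spinor varieties is arbitrary. Exchanging the labels fixes $\Uc_4$ and $\Lc$, and swaps $\Oc(a,b)$ with $\Oc(b,a)$. So Steps 1--4 also prove $\Ac_-\sim\langle\Cc'_0,\Cc'_1\rangle$, where $\Cc'_h$ is defined as $\Cc_h$, but with $b-a$ in place of $a-b$.

The intervals $[-2,5]$ and $[0,3]$ are both invariant under $c\mapsto3-c$, so $\Cc'_h(0,-3)=\Cc_{h-3}$. The twist by $\Oc(0,-3)$ preserves $\Ac_-$, and therefore $\Ac_-\sim\Bc_{-3}$.

Finally, $\Bc_{h+1}=\langle\Cc_{h+1},\tau\Cc_h\rangle$ is a rotation of $\Bc_h=\langle\Cc_h,\Cc_{h+1}\rangle$ for every $h$, by Lemma \ref{lem:bott}. Thus $\Ac_-\sim\Bc_{-3}\sim\Bc_0\sim\Ac_+$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:flops}}
We claim that $\Wc(\Ac_\pm)=\pi_\pm^*D^b(X_\pm)$. The inclusion $\supset$ holds because $\pi_\pm\circ j$ factors through $p_\pm$. Conversely, let $F\in\Wc(\Ac_\pm)$. By \eqref{eq:proj},
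\[
\Hom(F,j_*\tau^{-k}\Ac_\pm)=\Hom(j^*F,\tau^{-k}\Ac_\pm)=0\qquad\text{for }1\le k\le4,
\]
so $F\in\pi_\pm^*D^b(X_\pm)$ by \eqref{eq:blowup}. Now Proposition \ref{prop:main} and Lemma \ref{lem:window} give
\[
D^b(X_+)\simeq\Wc(\Ac_+)\simeq\Wc(\Ac_-)\simeq D^b(X_-),
\]
as required.\qed

\section{Calabi--Yau pairs of type \texorpdfstring{$D_5$}{D5}}\label{sec:pairs}

\subsection{Fivefolds and fibrations}
Proposition \ref{prop:main} concerns only $E$ and $\Lc$, so it is available in the setting of Theorem \ref{thm:pairs}. If $\Lc$ is globally generated, so are the rank five bundles $p_{\pm*}\Lc$, and a general section $s$ satisfies the hypothesis of the theorem. This covers the Calabi--Yau fivefolds of \cite{RX24}, where $B$ is a point. It also covers their Calabi--Yau fibrations, where the sections of $\Lc$ surject onto those of $\Oc(1,1)$ on every fiber.

Call $\iota:M\hookrightarrow E$ the divisor of zeros of $s$. Since the sections $p_{\pm*}s$ are regular, \cite[Proposition 2.10]{Orl06} gives fully faithful functors $\Phi_\pm:D^b(Y_\pm)\to D^b(M)$ and semiorthogonal decompositions
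\begin{equation}\label{eq:cayley}
D^b(M)=\langle\Phi_\pm D^b(Y_\pm),\ \iota^*\tau\Ac_\pm,\dots,\iota^*\tau^4\Ac_\pm\rangle.
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:pairs}}
For $\Ac\subset D^b(E)$, define
\[
\Wc_M(\Ac)=\{F\in D^b(M):\iota_*F\in\Ac\}.
\]
By \eqref{eq:cayley}, an object $F$ lies in $\Phi_\pm D^b(Y_\pm)$ if and only if $\Hom(\tau^k\Ac_\pm,\iota_*F)=0$ for $1\le k\le4$. By \eqref{eq:proj}, this means that $\iota_*F\in\Ac_\pm$. Hence $D^b(Y_\pm)\simeq\Wc_M(\Ac_\pm)$.

The right adjoint of $\iota_*$ is $\iota^!=\iota^*\circ\tau[-1]$. So for $R\in D^b(E)$ and $F\in D^b(M)$ we have
\[
\Hom(F,\iota^!R)=\Hom(\iota_*F,R),\qquad\Hom(\iota^!R,F)=\Hom(\tau R[-1],\iota_*F).
\]
Applying $\mathcal Hom(-,R)$ to $0\to\Lc^{-1}\to\Oc_E\to\iota_*\Oc_M\to0$ shows that the counit fits in a triangle
\[
\tau R[-1]\arw\iota_*\iota^!R\arw R.
\]
These are the formulas \eqref{eq:adj} and \eqref{eq:counit}, with $(\iota_*,\iota^!,[-1])$ in place of $(j^*,j_*,[1])$. The proof of Lemma \ref{lem:window} uses no other property of the functors, so $\Ac\sim\Ac'$ implies $\Wc_M(\Ac)\simeq\Wc_M(\Ac')$. By Proposition \ref{prop:main}, we conclude that $D^b(Y_+)\simeq D^b(Y_-)$.\qed

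\begin{thebibliography}{DHKR25}

\bibitem[BeS20]{BeS20} D.~Bergh and O.~M.~Schn\"urer, \emph{Conservative descent for semi-orthogonal decompositions}, Adv. Math. \textbf{360} (2020).

\bibitem[BO02]{BO02} A.~Bondal and D.~Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM, Vol.~II (Beijing, 2002), 47--56.

\bibitem[BrS10]{BrS10} T.~Bridgeland and D.~Stern, \emph{Helices on del Pezzo surfaces and tilting Calabi--Yau algebras}, Adv. Math. \textbf{224} (2010).

\bibitem[DHKR25]{DHKR25} W.~Donovan, W.~Hara, M.~Kapustka and M.~Rampazzo, \emph{Window categories for a simple $9$-fold flop of Grassmannian type}, arXiv:2510.06184.

\bibitem[HLS16]{HLS16} D.~Halpern-Leistner and I.~Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. \textbf{303} (2016).

\bibitem[Har25]{Har25} W.~Hara, \emph{Derived equivalence for the simple flop of type $D_4$ via tilting bundles}, arXiv:2508.04579.

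\bibitem[Huy06]{Huy06} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[Kan22]{Kan22} A.~Kanemitsu, \emph{Mukai pairs and simple K-equivalence}, Math. Z. \textbf{302} (2022).

\bibitem[Kaw02]{Kaw02} Y.~Kawamata, \emph{D-equivalence and K-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem[Kuz06]{Kuz06} A.~Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math. \textbf{70} (2006).

\bibitem[Kuz08a]{Kuz08a} A.~Kuznetsov, \emph{Exceptional collections for Grassmannians of isotropic lines}, Proc. London Math. Soc. \textbf{97} (2008), 155--182.

\bibitem[Kuz08b]{Kuz08b} A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. \textbf{13} (2008).

\bibitem[Man17]{Man17} L.~Manivel, \emph{Double spinor Calabi--Yau varieties}, arXiv:1709.07736.

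\bibitem[MR23]{MR23} R.~Moschetti and M.~Rampazzo, \emph{Fullness of the Kuznetsov--Polishchuk exceptional collection for the spinor tenfold}, arXiv:2306.10986.

\bibitem[Orl93]{Orl93} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993).

\bibitem[Orl06]{Orl06} D.~Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. \textbf{197} (2006).

\bibitem[RX24]{RX24} M.~Rampazzo and Y.~Xie, \emph{Derived equivalence for the simple flop of type $D_5$}, arXiv:2410.20446.

\bibitem[RZ26]{RZ26} M.~Rampazzo and N.~Zhang, \emph{A classification of simple K-equivalences by roof type}, arXiv:2612.40882.

\bibitem[Sam07]{Sam07} A.~Samokhin, \emph{Some remarks on the derived categories of coherent sheaves on homogeneous spaces}, J. London Math. Soc. \textbf{76} (2007).

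\bibitem[Seg16]{Seg16} E.~Segal, \emph{A new 5-fold flop and derived equivalence}, Bull. London Math. Soc. \textbf{48} (2016).

\end{thebibliography}

\end{document}
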